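# A Cosmological Upper Bound on the Seesaw Scale from Local Lepton Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauge theories of total lepton number predict a dark matter candidate from anomaly cancellation, and its relic density has been used to place the seesaw scale below 30–100 TeV. We show that these limits do not hold over the parameter space of those theories. The seesaw scale is set there by a second scalar, whose vacuum expectation value can be raised without overproducing dark matter. We then construct a theory in which a limit does exist. One scalar with unit lepton number generates the masses of the new gauge boson, the dark matter and the right-handed neutrinos. The dark matter is a Majorana fermion with no renormalizable coupling to the other fermions. For standard freeze-out and dark matter masses above 100 GeV we derive, analytically and at leading order, $M_{Z_\ell}/g_\ell<28$ TeV. This bound covers all perturbative couplings and both annihilation resonances. Away from the resonances it becomes 11 TeV without Sommerfeld enhancement, and stays below 28 TeV with it in the Coulomb limit.

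## I. INTRODUCTION

Neutrino oscillations show that neutrinos are massive, but they do not reveal the scale at which the masses arise. In the seesaw mechanism [1] the right-handed neutrinos may lie anywhere up to about $10^{15}$ GeV. A direct test is possible only near the TeV scale, so it is important to know whether a theory can force the seesaw scale to be low.

Local lepton number, $U(1)_\ell$, is a candidate [2,3]. The fermions that cancel its anomalies, the anomalons, become massive when it is broken, and the lightest one can be the dark matter. Its annihilation rate falls as the breaking scale rises, so the observed abundance limits that scale.

Debnath and Fileviez Pérez applied this argument to Majorana neutrinos with Dirac dark matter and found a limit of order 100 TeV [4]. With González-Quesada they then studied Majorana dark matter [5]. For a gauge coupling $g_\ell=0.8$ they obtained $M_{Z_\ell}\lesssim30$ TeV away from the $Z_\ell$ resonance and $M_{Z_\ell}\lesssim50$ TeV on it. The latest analysis known to us [6] uses the smaller anomalon sector of Ref. [3] and includes Sommerfeld enhancement. At $g_\ell=1$ it finds about 100 TeV for Majorana neutrinos, and 33 TeV for Dirac neutrinos, which have no seesaw.

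In these seesaw theories one scalar gives mass to the dark matter and another gives mass to the right-handed neutrinos. We show that the relic density places no upper limit on the second vacuum expectation value. A bound on the seesaw scale therefore requires a different theory. We construct one and derive

$$
v_\ell\equiv M_{Z_\ell}/g_\ell<28\ \text{TeV}.\tag{1}
$$

Equation (1) is numerically stronger than the earlier limits, and it does not depend on a choice of benchmark parameters.

Several of our tools are known. Chang and Ng used a scalar of unit lepton number to give mass to anomalons, with further fields for Majorana neutrino masses [7]. We use discrete anomaly matching [8], the inverse seesaw [9], coupled-channel unitarity [10] and the standard treatment of resonant freeze-out [11]. General upper limits on Breit–Wigner enhancements were given in Ref. [12]. Unitarity and the relic density were combined for generic gauge portals, outside fine-tuned regions, in Ref. [13]. To our knowledge the theory of Sec. II, the bound (1) and the counterexample of Sec. IV are new.

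Section II defines the theory and Sec. III derives the bound. Section IV explains why no such bound exists with two scalars, and Sec. V summarizes. The cross sections and the thermal average are worked out in the appendices.

## II. LOCAL LEPTON NUMBER

The gauge group is $SU(3)_C\otimes SU(2)_L\otimes U(1)_Y\otimes U(1)_\ell$. We write all fermions as left-handed fields and, as in Ref. [5], neglect kinetic mixing. With three right-handed neutrinos $\nu^c$, the anomalies left to cancel are

$$
\mathcal A(SU(2)_L^2U(1)_\ell)=\tfrac32,\qquad \mathcal A(U(1)_Y^2U(1)_\ell)=-\tfrac32 .
$$

**• Charge of the new Higgs.** Suppose that a single Standard Model singlet $S$, with lepton number $q>0$, breaks $U(1)_\ell$. Suppose also that the anomalons are colorless, have integer electric charges, and have a non-singular mass matrix before electroweak symmetry breaking. Then Majorana neutrino masses require

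$$
q=1/k,\qquad k=1,2,\dots\tag{2}
$$

To see this, note that a mass term can join two fields only if their lepton numbers add up to a multiple of $q$. Choose a non-zero term in the determinant of the mass matrix for each representation.

For a representation with $Y\ne0$ together with its conjugate, this gives $\sum\ell\in q\mathbb Z$, and the Dynkin index lies in $\frac12\mathbb Z$. For $Y=0$ it gives $2\sum\ell\in q\mathbb Z$. In that case the isospin $j$ is an integer and the index $j(j+1)(2j+1)/3$ is even.

The anomalons thus contribute a multiple of $q/2$ to the $SU(2)_L^2U(1)_\ell$ anomaly. Their contribution must be $-3/2$, so $3/q\in\mathbb Z$. A Majorana neutrino mass requires $2/q\in\mathbb Z$, and subtracting gives Eq. (2).

The values $q=3$ and $q=3/2$ of Refs. [4–6] violate Eq. (2), which is why those theories need a second scalar. We take $q=1$.

**• Anomaly cancellation.** The new fields are listed in Table I.

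| Field | $SU(2)_L$ | $U(1)_Y$ | $U(1)_\ell$ |
|---|---|---|---|
| $\Sigma,\ \Sigma^c$ | **3** | $+1,\ -1$ | $-1/2$ |
| $D,\ D^c$ | **2** | $+3/2,\ -3/2$ | $+1/2$ |
| $\chi,\ \chi'$ | **1** | 0 | $+1/2$ |
| $\nu^c$ (three copies) | **1** | 0 | $-1$ |
| $n$ (three copies) | **1** | 0 | 0 |
| $S$ (scalar) | **1** | 0 | $+1$ |

*Table I. The new fields, all colorless. The first three rows are the twelve Weyl anomalons.*

The anomalons contribute

$$
\begin{aligned}
SU(2)_L^2U(1)_\ell:&\quad 2\cdot2\cdot(-\tfrac12)+2\cdot\tfrac12\cdot\tfrac12=-\tfrac32,\\
U(1)_Y^2U(1)_\ell:&\quad 6\cdot(-\tfrac12)+4\cdot\tfrac94\cdot\tfrac12=+\tfrac32,\\
U(1)_\ell^3\ \text{and}\ U(1)_\ell:&\quad \tfrac18(-6+4+2)=0,\qquad \tfrac12(-6+4+2)=0 .
\end{aligned}\tag{3}
$$

The $U(1)_YU(1)_\ell^2$ anomaly cancels within each pair. The fields are vector-like under the Standard Model group and include an even number of doublets. The theory is therefore anomaly free. The singlets $\chi$ and $\chi'$ are what cancels the last line of Eq. (3).

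Besides the Standard Model Yukawa couplings, the most general renormalizable fermion interactions are

$$
\begin{aligned}
-\mathcal L={}&y_\Sigma S\,\Sigma\Sigma^c+y_DS^*DD^c+\tfrac12S^*(y_\chi\chi\chi+y_{\chi'}\chi'\chi')+y_1\Sigma D^cH+y_2\Sigma^cDH^\dagger\\
&+Y_\nu\,\ell_LH\nu^c+y_NS\,\nu^cn+\tfrac12\mu\,nn+\text{h.c.},
\end{aligned}\tag{4}
$$

where a unitary rotation has diagonalized the couplings of $\chi$ and $\chi'$.

The transformation $e^{2\pi i\ell}$ leaves $S$ invariant and changes the sign of every anomalon. This unbroken gauge $\mathbb Z_2$ makes the lightest anomalon exactly stable. We take it to be $\chi$.

A Yukawa coupling of $\chi$ must contain a second odd fermion. But $\chi\Sigma$ is a triplet and $\chi D$ has $|Y|=3/2$, so neither can couple to $H$ or $S$. Hence $\chi$ has no renormalizable interaction except with $S$ and $Z_\ell$. In Ref. [5], by contrast, the dark matter can couple to $H$ and a new doublet, and those couplings must be assumed small.

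The heavier anomalons decay through $y_{1,2}$ and through the dimension-five operators

$$
\chi\Sigma^cHH/\Lambda,\qquad \chi\Sigma H^\dagger H^\dagger/\Lambda,\tag{5}
$$

together with their analogues for $\chi'$. Operators of this kind play the same role in Ref. [6].

**• Higgs sector.** In unitary gauge $S=(v_\ell+h_s)/\sqrt2$. The gauge boson mass is $M_{Z_\ell}=g_\ell v_\ell$, and the anomalon masses are $yv_\ell/\sqrt2$. There is no Majoron. The field $h_s$ may mix with the Standard Model Higgs by any amount.

**• Seesaw.** Let $m_D=Y_\nu v_0/\sqrt2$, with $v_0=246$ GeV, and $M=y_Nv_\ell/\sqrt2$. The heavy mass matrix in the basis $(\nu^c,n)$ and the light neutrino mass matrix are

$$
\mathcal M_N=\begin{pmatrix}0&M\\M^T&\mu\end{pmatrix},\qquad M_\nu=m_D(M^T)^{-1}\mu\,M^{-1}m_D^T .\tag{6}
$$

For $\mu\ll M$ this is the inverse seesaw [9]. For $\mu\gg M$ it is the canonical seesaw with $M_N=-M\mu^{-1}M^T$. A suitable $\mu$ reproduces any $M_\nu$.

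The bare mass $\mu$ is unbounded, but it cannot lift the right-handed neutrinos. For any three-vector $z$ we have $\|\mathcal M_N(z,0)^T\|=\|M^Tz\|$. By the min–max principle, the $j$-th smallest singular value of $\mathcal M_N$ is then at most the $j$-th smallest singular value of $M$. Neglecting $m_D$, the three lightest heavy neutrinos obey

$$
\sum_{j=1}^3M_{N_j}^2\le\tfrac12v_\ell^2\,\mathrm{Tr}\,y_N^\dagger y_N\qquad\text{for every }\mu .\tag{7}
$$

A bound on $v_\ell$ is therefore a bound on the seesaw scale.

**• Perturbativity.** At high energy, $s$-channel exchange of $S$ gives a $J=0$ scattering matrix of rank one among the fermion pairs. Its eigenvalue has modulus $\mathcal Y/32\pi$, where $\mathcal Y$ is the sum of the squared couplings of $S$ over all Weyl fields. Requiring this to be at most $1/2$ [10] defines our perturbative range,

$$
\mathcal Y\equiv y_\chi^2+y_{\chi'}^2+6y_\Sigma^2+4y_D^2+2\,\mathrm{Tr}\,y_N^\dagger y_N\le16\pi .\tag{8}
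$$

For one field with coupling $\lambda=y/2$, this reduces to the condition $\lambda\le2\sqrt\pi$ used in Ref. [6].

## III. MAJORANA DARK MATTER

In four-component notation the interactions relevant for annihilation are

$$
\mathcal L\supset\frac{M_{Z_\ell}}{4v_\ell}Z_{\ell\mu}\bar\chi\gamma^\mu\gamma^5\chi-\frac{M_\chi}{2v_\ell}h_s\bar\chi\chi+\frac{M_{Z_\ell}^2}{v_\ell}h_sZ_{\ell\mu}Z_\ell^\mu .\tag{9}
$$

We make three assumptions.

1. $\chi$ is the lightest anomalon, so that $12y_\chi^2\le\mathcal Y$, and $M_\chi\ge100$ GeV.
2. Equation (8) holds.
3. Freeze-out is standard. It starts from equilibrium and takes place in the broken phase during radiation domination, with kinetic equilibrium and conserved entropy. The operators (5) do not deplete $\chi$.

The last condition is exact in the renormalizable theory. By dimensional analysis it also holds for $\Lambda\gtrsim10^{12}$ GeV, and for much lower $\Lambda$ if $\Sigma$ is not close to $\chi$ in mass. We assume nothing else about the masses, mixings or couplings.

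We keep two contributions to the annihilation rate. The *pole term* is the exchange of $h_s$ and of the spin-one part of $Z_\ell$, at all energies and with resummed widths. The *$s$-wave term* contains every tree-level graph that survives at zero velocity.

The remaining tree-level terms vanish at threshold. They are of fourth order in the couplings, like the loop corrections to the pole term, and we neglect both. This is what we mean by leading order.

**• Required annihilation rate.** With $x=M_\chi/T$, the yield obeys [11]

$$
\frac{dY}{dx}\ge-\sqrt{\frac{\pi}{45}}\,g_*^{1/2}M_{Pl}M_\chi\frac{\langle\sigma v\rangle}{x^2}\,(Y^2-Y_{eq}^2).\tag{10}
$$

The inequality allows for production from heavier anomalons. Since $Y_{eq}$ decreases, $Y$ never falls below it. Dropping $Y_{eq}^2$ and integrating from any $x_1$ gives

$$
\frac1{M_\chi Y_\infty}\le\frac1{M_\chi Y_{eq}(x_1)}+\sqrt{\frac\pi{45}}\,g_{*,\max}^{1/2}M_{Pl}\,I,\qquad I\equiv\int_{x_1}^\infty\frac{\langle\sigma v\rangle}{x^2}\,dx .\tag{11}
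$$

No estimate of the freeze-out temperature is needed, and we choose $x_1=22$.

The anomalons are non-relativistic for $x\ge x_1$. Even if $\nu^c$, $n$, $Z_\ell$ and $h_s$ are all light, the plasma has at most $106.75+10.5+4=121.25$ degrees of freedom. We therefore use $g_*^{1/2}\le11.1$ and $h_{\rm eff}\le122$.

From $Y_{eq}=45x^2K_2(x)/(2\pi^4h_{\rm eff})$ we get $Y_{eq}(22)>7.4\times10^{-11}$. The first term on the right of Eq. (11) is thus below $1.36\times10^8\ \text{GeV}^{-1}$.

The condition $\Omega_\chi h^2=2.744\times10^8\,M_\chi Y_\infty/\text{GeV}\le0.12$ [14] requires the left side to exceed $2.286\times10^9\ \text{GeV}^{-1}$. With $M_{Pl}=1.221\times10^{19}$ GeV we obtain

$$
I\ge6.0\times10^{-11}\ \text{GeV}^{-2}.\tag{12}
$$

**• Pole term.** Let $\xi=\sqrt{1-4M_\chi^2/s}$. Let $\rho_Z$ and $\rho_s$ be the spectral densities of the transverse $Z_\ell$ propagator and of the $h_s$ propagator. Summing over all final states gives (Appendix A)

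$$
\sigma_{\rm pole}\le\frac{\pi\xi}{v_\ell^2}\left[\frac{M_{Z_\ell}^2}{4}\rho_Z(s)+\frac{M_\chi^2}{2}\rho_s(s)\right].\tag{13}
$$

This is an inequality because the densities also count the elastic channel.

The densities are non-negative. Up to loop corrections they satisfy

$$
\int\frac{ds}{s}\,M_{Z_\ell}^2\rho_Z=1,\qquad\int ds\,\rho_s=1.\tag{14}
$$

The first relation is the value of the propagator at zero momentum. The second is the normalization of $h_s$, and it holds for any Higgs mixing.

Since $M_\chi^2\le s/4$, we can write

$$
\sigma_{\rm pole}\le\frac{3\pi}{8v_\ell^2}\,\xi s\,p(s),\qquad p=\frac23\frac{M_{Z_\ell}^2\rho_Z}{s}+\frac13\rho_s .
$$

By Eq. (14), $p$ is a probability density. All dependence on $g_\ell$, the scalar masses, the widths and the branching ratios is contained in $p$. Its contribution to $I$ cannot exceed the largest value of the thermal weight that it multiplies. Appendix B bounds this weight and gives

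$$
I_{\rm pole}\le\frac{3\pi\kappa}{2\,(x_1-9/8)\,v_\ell^2}<\frac{0.0375}{v_\ell^2},\qquad\kappa\equiv\max_{t>0}\,t^2\,\mathrm{erfc}(t)<0.166 .\tag{15}
$$

This includes the most favorable case, in which both resonances are tuned at once.

**• $s$-wave term.** Three classes of final states contribute at zero velocity (Appendix A):

$$
\begin{aligned}
\sigma v(Z_\ell h_s)&=\frac{k^3}{16\pi M_\chi v_\ell^4}\le\frac{4y_\chi^2}{128\pi v_\ell^2},\\
\sigma v(Z_\ell Z_\ell)&=\frac{M_\chi^2}{64\pi v_\ell^4}\frac{r^2(1-r)^{3/2}}{(2-r)^2}\le\frac{0.1\,y_\chi^2}{128\pi v_\ell^2},\\
\sigma v(\text{fermions})&\le\frac{\mathcal Y-y_\chi^2}{128\pi v_\ell^2}.
\end{aligned}\tag{16}
$$

Here $k\le M_\chi$ is the final-state momentum and $r=M_{Z_\ell}^2/M_\chi^2$. The two bosonic channels were studied for generic two-mediator models in Ref. [15].

Adding the three lines and using assumptions 1 and 2 gives

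$$
a\equiv v_\ell^2\,(\sigma v)_{s\text{-wave}}\le\frac{\mathcal Y+3.1y_\chi^2}{128\pi}\le\frac18\left(1+\frac{3.1}{12}\right)<0.158 .\tag{17}
$$

The contribution to $I$ is at most $a/(x_1v_\ell^2)<0.0072/v_\ell^2$.

**• Upper bound.** Combining Eqs. (12), (15) and (17),

$$
v_\ell^2<\frac{0.0375+0.0072}{6.0\times10^{-11}}\ \text{GeV}^2=(27.3\ \text{TeV})^2 ,\tag{18}
$$

which establishes Eq. (1). The result is insensitive to the continuum: doubling $a$ would still give $v_\ell<30$ TeV. Far from both resonances, where the pole term is negligible, the same calculation gives $v_\ell<11$ TeV.

**• Sommerfeld enhancement.** A very light $h_s$ mediates an attractive force of strength $\alpha=y_\chi^2/8\pi\le1/6$. This effect is included in the non-resonant limits of Ref. [6], so we also treat it in that region.

In the Coulomb limit the $s$-wave rate is multiplied by $z/(1-e^{-z})\le1+z$, where $z=2\pi\alpha/v_{\rm rel}$ [16]. Using $\langle1/v_{\rm rel}\rangle=\sqrt{x/\pi}$,

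$$
I\le\frac{a}{v_\ell^2}\left(\frac1{x_1}+4\alpha\sqrt{\frac{\pi}{x_1}}\right)<\frac{0.047}{v_\ell^2}.\tag{19}
$$

Together with Eq. (12), this again gives $v_\ell<28$ TeV.

We have not included the enhancement on the poles. There the force is either short ranged, because $M_{h_s}\simeq2M_\chi$, or weak, because $M_{Z_\ell}\simeq2M_\chi$ implies $\alpha\simeq g_\ell^2/16\pi$. We have also omitted bound states, including the threshold resonances of the Yukawa potential.

Table II compares our results with the earlier ones.

| Regime | Earlier value of $M_{Z_\ell}/g_\ell$ | This theory |
|---|---|---|
| Off resonance | 37 TeV [5] | 11 TeV |
| Resonances included | 62 TeV [5] | 28 TeV |
| Off resonance, with Sommerfeld factor | 100 TeV [6] | 28 TeV |

*Table II. Limits for Majorana neutrinos. The earlier values refer to two-scalar theories at particular parameters, and Sec. IV shows that they can be exceeded.*

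**• Consequences.** At the coupling $g_\ell=0.8$ of Ref. [5], Eq. (18) gives $M_{Z_\ell}<22$ TeV in place of 50 TeV. Equations (7) and (8) give

$$
M_{N_1}\le\sqrt{4\pi/3}\;v_\ell<58\ \text{TeV},\qquad M_{N_3}\le\sqrt{4\pi}\;v_\ell<100\ \text{TeV}.
$$

If the singular values of $y_N$ do not exceed one, all three masses lie below 20 TeV. Similarly $M_\chi<41$ TeV and $M_\Sigma<58$ TeV.

For a heavy $Z_\ell$, collider data require $v_\ell\gtrsim7$ TeV [17]. The four-lepton contact interaction has strength $1/v_\ell^2$, so a factor of four in reach would cover the remaining range.

**• An allowed region.** We now estimate how closely the bound can be approached. A narrow $Z_\ell$ at the optimal position, $M_{Z_\ell}\simeq2.03M_\chi$, gives $I\simeq\pi\kappa/(x_fv_\ell^2)$, where the integral now starts at the freeze-out value $x_f$. The usual approximation $\Omega_\chi h^2\simeq1.04\times10^9\ \text{GeV}^{-1}/(g_*^{1/2}M_{Pl}I)$, with $x_f\simeq25$ and $g_*^{1/2}\simeq10$, yields

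$$
\Omega_\chi h^2\simeq0.12\,(v_\ell/17\ \text{TeV})^2 .\tag{20}
$$

The $h_s$ pole alone gives 12 TeV in place of 17 TeV, and both poles together give 21 TeV. The bound (1) is therefore within about 30% of what the theory can attain.

As an example take $g_\ell=0.2$, $M_{Z_\ell}=3.4$ TeV and $M_\chi\simeq1.68$ TeV, with the other anomalons at 4–5 TeV and $\Lambda=10^8$ GeV. The $Z_\ell$ width is below 1% of its mass. The rate $\Gamma_\Sigma\sim M_\Sigma^3/(512\pi^3\Lambda^2)\sim10^{-10}$ GeV far exceeds the Hubble rate at freeze-out, so the heavy anomalons decay early. Their inverse decays are Boltzmann suppressed. Spin-independent scattering on nuclei proceeds through Higgs mixing, as in Ref. [5], and is negligible when that mixing is small.

## IV. THE MAJORON AND THE SEESAW SCALE

We now show that the theory of Ref. [5] has no analogous bound. Its scalars $S$ and $\phi$ have lepton numbers $3$ and $-2$, and

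$$
M_\chi=\sqrt2\lambda_\chi v_s,\qquad M_N=\sqrt2\lambda_Rv_\phi,\qquad v_\ell^2=9v_s^2+4v_\phi^2,\qquad\sin\beta=3v_s/v_\ell .
$$

A gauge transformation shifts the phase fields $(\sigma_s,\sigma_\phi)$ along $(3v_s,-2v_\phi)$. The physical Majoron is the orthogonal combination,

$$
J=\cos\beta\,\sigma_s+\sin\beta\,\sigma_\phi .\tag{21}
$$

The dark matter couples to $\sigma_s/v_s$, so the $\chi\chi J$ vertex is $c_J\,p_\mu\gamma^\mu\gamma^5$ up to a phase, with

$$
c_J=\frac{\cos\beta}{2v_s}=\frac{3g_\ell}{2M_{Z_\ell}}\cot\beta .\tag{22}
$$

The Feynman rule listed in Ref. [5] lacks the factor $\cot\beta$. Without it the Majoron would decouple as $M_{Z_\ell}\to\infty$. With it, the coupling tends to $1/2v_s$ when $v_\phi\to\infty$ at fixed $v_s$.

Take this limit, with the quartic couplings that mix $\phi$ with $S$ and $H$ set to zero. The fields $Z_\ell$, $h_\phi$ and $N$ decouple, while $\chi$, $H_1=h_s$ and $J$ remain light. The first line of Eq. (16) then applies with a massless Goldstone boson in place of $Z_\ell$:

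$$
\sigma v(\chi\chi\to H_1J)=\frac{M_\chi^2}{16\pi v_s^4}\left(1-\frac{M_{H_1}^2}{4M_\chi^2}\right)^3\left[1+O\!\left(\frac{v_s^2}{v_\phi^2},\frac{M_J^2}{M_\chi^2}\right)\right].\tag{23}
$$

The leading term is independent of $v_\phi$.

For $v_s=M_\chi=2$ TeV and $M_{H_1}=1$ TeV, which corresponds to $\lambda_\chi=0.71$, it equals

$$
4.1\times10^{-9}\ \text{GeV}^{-2}=4.8\times10^{-26}\ \text{cm}^3/\text{s}.
$$

This is twice the thermal value of $2.2\times10^{-26}\ \text{cm}^3/\text{s}$ [18]. Hence $\Omega_\chi h^2<0.12$ for every sufficiently large $v_\phi$, and raising $v_s$ by about 20% gives the observed abundance. Large Yukawa couplings are not essential, since the $H_1$ pole works for $v_s$ up to about 12 TeV by the estimate following Eq. (20).

The other constraints considered in Ref. [5] can also be met. A portal coupling $\lambda_1H^\dagger H\,S^\dagger S$ with $\lambda_1\sim10^{-3}$ keeps the light fields in equilibrium. It gives a Higgs mixing angle of about $5\times10^{-4}$, well below the direct detection limit of 0.01 found there.

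The operator $\lambda_MS^2\phi^3/\Lambda$ gives the Majoron a mass [4]

$$
M_J^2=\frac{|\lambda_M|\,v_\phi v_\ell^2}{2\sqrt2\,\Lambda},\tag{24}
$$

which can be held at 200 GeV. The Majoron then decays to $W^+W^-$ through the loop of the new doublet, with a rate of order $10^{-7}$ GeV, long before nucleosynthesis. For $|\lambda_M|=1$ and $\Lambda=M_{Pl}$ this mass corresponds to $v_\phi\simeq7\times10^7$ GeV. A smaller $|\lambda_M|$ gives a larger $v_\phi$.

Thus $M_{Z_\ell}$ and $M_N$ can exceed the quoted limits by many orders of magnitude. The hierarchy $v_s\ll v_\phi$ may be considered unnatural, but the relic density does not exclude it. The argument relies on the fact that $\phi$ does not couple to the anomalons, so it also applies to the seesaw theories of Refs. [4,6].

## V. SUMMARY

The dark matter abundance constrains the scale that generates the dark matter mass. Existing seesaw theories with local lepton number have a second, independent scale, and we have given explicit parameters for which it lies far above the quoted limits.

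A single scalar can do both jobs only if its lepton number is $1/k$. We constructed an anomaly-free theory with $k=1$, in which a Majorana singlet is stabilized by an unbroken gauge $\mathbb Z_2$ and couples at the renormalizable level only to $S$ and $Z_\ell$.

For standard freeze-out and $M_\chi\ge100$ GeV, this theory satisfies $M_{Z_\ell}/g_\ell<28$ TeV throughout its perturbative range, including both resonances. Three right-handed neutrinos are then lighter than 100 TeV, and lighter than 20 TeV for Yukawa couplings up to one. These are leading-order results. Loop corrections, bound-state effects and non-standard cosmologies lie outside the derivation.

## APPENDIX A: FEYNMAN RULES AND CROSS SECTIONS

In the appendices we write $m=M_\chi$ and $g_\chi=M_{Z_\ell}/2v_\ell$. The total momentum is $P=p_1+p_2$. Equation (9) gives the vertices

$$
\chi\chi Z_\ell:\ ig_\chi\gamma^\mu\gamma^5,\qquad\chi\chi h_s:\ -im/v_\ell,\qquad h_sZ_\ell Z_\ell:\ 2iM_{Z_\ell}^2g^{\mu\nu}/v_\ell .
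$$

**$s$-channel exchange.** The $Z_\ell$ propagator is the sum of a transverse part and a spin-zero part $iP^\mu P^\nu/(sM_{Z_\ell}^2)$. Since $P_\mu\bar v\gamma^\mu\gamma^5u=-2m\,\bar v\gamma^5u$, the latter acts as a massless pseudoscalar $G$ with coupling $m/v_\ell$.

The three exchanges do not interfere after the spin sum. Their spin sums are

$$
\sum|\bar vu|^2=2s\xi^2,\qquad\sum|\bar v\gamma^5u|^2=2s,\qquad\sum j^\mu j^{\nu*}\Big(-g_{\mu\nu}+\frac{P_\mu P_\nu}{s}\Big)=4s\xi^2,
$$

where $j^\mu=\bar v\gamma^\mu\gamma^5u$.

Each inclusive cross section is the product of the squared coupling, one quarter of the spin sum, $2\pi\rho(s)$ and the flux factor $1/(2s\xi)$. This gives Eq. (13), and also

$$
2\xi\,\sigma_G=\pi\,\frac{m^2}{v_\ell^2}\,\rho_G(s).\tag{A1}
$$

**Fermion pairs.** Write the couplings of $G$ to the other fermions in the mass basis as $-\frac12C_{ij}G\psi_i\psi_j+\text{h.c.}$ The trace $\mathrm{Tr}\,C^\dagger C=(\mathcal Y-y_\chi^2)/2$ is independent of the basis. With $k_{ij}$ the final-state momentum,

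$$
\pi s^2\rho_G=\frac1{32\pi}\sum_{ij}\frac{2k_{ij}}{\sqrt s}\Big[2|C_{ij}|^2(s-M_i^2-M_j^2)-4M_iM_j\,\mathrm{Re}\,C_{ij}^2\Big]\le\frac{s}{16\pi}\mathrm{Tr}\,C^\dagger C .
$$

The inequality holds because the bracket is at most $2s|C_{ij}|^2$ and $2k_{ij}\le\sqrt s$. Inserting this in Eq. (A1) and using $s\ge4m^2$ gives the last line of Eq. (16). It holds at every energy, so it includes channels that open above threshold. The Møller velocity does not exceed $2\xi$, so it also bounds the thermal average.

**Bosons.** At threshold $p_1=p_2=P/2$, and

$$
\bar vu=0,\qquad j^\mu=-\frac{P^\mu}{2m}\bar v\gamma^5u,\qquad\frac14\sum|\bar v\gamma^5u|^2=2m^2,\qquad\sigma v=\frac{k\,\overline{|\mathcal M|^2}}{32\pi m^3}.
$$

An extra factor $1/2$ applies to identical final particles.

*$Z_\ell h_s$.* Let $\epsilon$ be the polarization and $q$ the scalar momentum, so that $\epsilon\cdot q=\epsilon\cdot P$. The $t$- and $u$-channel graphs have equal denominators. Their numerators add up to

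$$
4m\,\epsilon\cdot j+2(\epsilon\cdot q)\,\bar v\gamma^5u=0 .
$$

The $s$-channel graph gives

$$
\mathcal M=\frac{g_\chi}{mv_\ell}(\epsilon\cdot P)\,\bar v\gamma^5u .
$$

With $\sum|\epsilon\cdot P|^2=4m^2k^2/M_{Z_\ell}^2$ we find $\overline{|\mathcal M|^2}=2m^2k^2/v_\ell^4$, which gives the first line of Eq. (16).

With Higgs mixing, each mass eigenstate enters with its squared $h_s$ component. These weights sum to one, so the bound is unchanged. For a massless Goldstone boson one replaces $\epsilon^\mu$ by $k^\mu/M_{Z_\ell}$. The same steps then give Eq. (23).

*$Z_\ell Z_\ell$.* Scalar exchange vanishes because $\bar vu=0$. The $t$- and $u$-channel graphs combine into the totally antisymmetric product of three gamma matrices, so that

$$
|\mathcal M|=\frac{2g_\chi^2\,|\mathbf k\cdot(\boldsymbol\epsilon_1\times\boldsymbol\epsilon_2)|}{2m^2-M_{Z_\ell}^2}\,|\bar v\gamma^5u| .
$$

Two transverse polarization states contribute, and

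$$
\sigma v=\frac{g_\chi^4k^3}{4\pi m\,(2m^2-M_{Z_\ell}^2)^2}.
$$

This is the second line of Eq. (16). The inequality there follows from $(2-r)^2\ge1$ and from $r^2(1-r)^{3/2}<0.1$, whose maximum is at $r=4/7$.

*Scalar pairs and electroweak final states.* These amplitudes reduce at threshold to $\bar vu$ and $P_\mu\bar v\gamma^\mu u$. Both vanish.

## APPENDIX B: THERMAL AVERAGE OF THE POLE TERM

The relativistic thermal average is [11]

$$
\langle\sigma v\rangle=\frac{x}{8m^5K_2^2(x)}\int_{4m^2}^\infty ds\,\sigma\,(s-4m^2)\sqrt s\,K_1(x\sqrt s/m).
$$

Set $\sqrt s=2mw$ and $w=1+\delta/2$. The bound on $\sigma_{\rm pole}$ becomes

$$
\langle\sigma v\rangle_{\rm pole}\le\frac{3\pi}{8v_\ell^2}\int_{4m^2}^\infty ds\,p(s)\,F,\qquad F=4xw^2(w^2-1)^{3/2}\,\frac{K_1(2xw)}{K_2^2(x)} .
$$

We use the representation

$$
K_\nu(z)=\sqrt{\frac{\pi}{2z}}\frac{e^{-z}}{\Gamma(\nu+\frac12)}\int_0^\infty dt\,e^{-t}t^{\nu-1/2}\Big(1+\frac t{2z}\Big)^{\nu-1/2}.
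$$

The last factor is concave in $t$ for $\nu=1$ and convex for $\nu=2$. Therefore

$$
K_1(z)\le\sqrt{\frac\pi{2z}}\,e^{-z}\Big(1+\frac3{8z}\Big),\qquad K_2(z)\ge\sqrt{\frac\pi{2z}}\,e^{-z}\Big(1+\frac{15}{8z}\Big).
$$

It follows that $K_1(2xw)/K_2^2(x)\le\sqrt{x/\pi w}\;e^{-x\delta}$. In addition,

$$
w(w^2-1)=\delta\,(1+\delta/2)(1+\delta/4)\le\delta\,e^{3\delta/4}.
$$

Combining these inequalities,

$$
F\le\frac4{\sqrt\pi}(x\delta)^{3/2}e^{-(x-9/8)\delta}.
$$

Now use $x^{-1/2}\le(x-9/8)^{-1/2}$ and define $\bar x=x_1-9/8$. For every $\delta>0$,

$$
\int_{x_1}^\infty\frac{F}{x^2}\,dx\le4\delta\,\mathrm{erfc}\sqrt{\bar x\delta}\le\frac{4\kappa}{\bar x}.
$$

Integrating against $p$, whose total weight is at most one, gives Eq. (15). The maximum that defines $\kappa$ satisfies $\mathrm{erfc}(t)=te^{-t^2}/\sqrt\pi$. It lies at $t=0.842$, where $\kappa=0.1657$.
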